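\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linktocpage=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\icat}{$\infty$-category}
\newcommand{\icats}{$\infty$-categories}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ind}{\mathrm{Ind}}
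\newcommand{\ind}{\mathrm{ind}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\PresI}{\mathrm{Pres}_{\infty}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\title{A Kan--Thurston Theorem for Spectral $\infty$-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We construct a finitely presented group $\Gamma$ such that every
  countable $\infty$-category enriched in spectra is a full
  subcategory of the $\infty$-category of spectra with an action of
  $\Gamma$. The embedding extends to spectral presheaves, and can be
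  chosen to preserve either all colimits or all limits. Without the
  countability assumption the same holds for an explicit wreath
  product. It follows that every presentable stable $\infty$-category
  is a localization of the $\infty$-category of local systems of
  spectra on an aspherical space.

  We deduce analogous results for dg-categories over
  $\overline{\QQ}$, and show that every countable $\QQ$-linear abelian
  category has an exact embedding into the representations of $\Gamma$
  that preserves all Ext groups. We also show that no
  finite-dimensional space can take the place of $B\Gamma$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of stable homotopy theory, homological algebra, and algebraic
geometry is concerned with \icats{} whose morphisms form spectra. These
\emph{spectral \icats{}} are among the main examples for which Gepner
and Haugseng developed their theory of enrichment \cite{GH}. They
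include ring spectra, dg-categories, and all stable \icats{}
\cite[\S 7]{GH}, and their \icats{} of presheaves are precisely the
compactly generated stable homotopy theories \cite{SS}.

The most elementary examples come from groups. If $G$ is a discrete
group, we can form the \icat{}
\[ \Sp^{BG} := \Fun(BG, \Sp) \]
of spectra with a $G$-action, or equivalently of local systems of
spectra on the aspherical space $BG$. This looks like a very special
case, since the indexing category $BG$ has neither higher morphisms nor
non-invertible ones. For spaces, however, a similar impression is
misleading: by the theorem of Kan and Thurston \cite{KT} every
connected space $X$ receives an acyclic map from some $BG$. In other
words, $\Fun(X,\Sp)$ is a full subcategory of $\Sp^{BG}$. Thus the
higher morphisms of an $\infty$-groupoid can be traded for group
theory.

In this paper we show that the same can be done with non-invertible
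morphisms, and hence with the whole structure of a spectral
\icat{}. In the countable case one group suffices for all of them. We
say that a spectral \icat{} $\cA$ has \emph{size at most $\kappa$}, for
an infinite cardinal $\kappa$, if it has at most $\kappa$ equivalence
classes of objects and all the groups $\pi_{n}\cA(X,Y)$ have
cardinality at most $\kappa$. If $\kappa = \aleph_{0}$ we call $\cA$
\emph{countable}. We write $\cP_{\Sp}(\cA)$ for the \icat{} of spectral
presheaves on $\cA$.

\begin{mainthm}\label{thm:A}
  There is a finitely presented group $\Gamma$ such that for every
  countable spectral \icat{} $\cA$ there exist
  \begin{enumerate}[(i)]
  \item a fully faithful left adjoint
    $\cP_{\Sp}(\cA) \to \Sp^{B\Gamma}$, and
  \item a fully faithful right adjoint
    $\cP_{\Sp}(\cA) \to \Sp^{B\Gamma}$.
  \end{enumerate}
  In particular, $\cA$ is equivalent to a full spectral subcategory of
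  $\Sp^{B\Gamma}$.
\end{mainthm}

For the general case, let $A$ be Higman's acyclic group, and write
$A^{(I)}$ for the direct sum of copies of $A$ indexed by a set $I$.

\begin{mainthm}\label{thm:B}
  Let $I$ be an infinite set. The conclusions of Theorem~\ref{thm:A}
  hold for all spectral \icats{} of size at most $|I|$ if $\Gamma$ is
  replaced by the restricted wreath product
  $G_{I} := A^{(I)} \wr A^{(\NN)}$.
\end{mainthm}

No connectivity or finiteness assumption is made on the mapping
spectra. The theorems have the following consequences:
\begin{enumerate}[(a)]
\item Every associative ring spectrum with countable homotopy groups is
  the endomorphism ring of a local system on $B\Gamma$.
\item Genuine equivariant spectra for any compact Lie group, motivic
  spectra over a countable field, and quasi-coherent complexes on a
  variety over a countable field all form full subcategories of
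  $\Sp^{B\Gamma}$ (Example~\ref{ex:countable}).
\item A stable \icat{} is presentable if and only if it is an
  accessible localization of $\Sp^{BG}$ for some discrete group $G$. It
  is dualizable if and only if it is a retract of some $\Sp^{BG}$
  (Corollary~\ref{cor:pres}).
\item If $k$ is an algebraic extension of $\QQ$, every countable
  dg-category over $k$ embeds $k$-linearly in the derived \icat{} of
  the group algebra $k\Gamma$ (Example~\ref{ex:dg}).
\item Every countable abelian category is a full exact subcategory of
  the category of $\ZZ\Gamma$-modules. A $\QQ$-linear one embeds in
  $\QQ\Gamma$-modules with all its Ext groups preserved
  (Corollary~\ref{cor:abelian}).
\end{enumerate}
There are limits to such statements. The space $B\Gamma$ cannot be
replaced by a finite-dimensional one (Proposition~\ref{propn:dim}), and
over every other field of characteristic zero there are algebras that
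embed $k$-linearly in no \icat{} of local systems
(Proposition~\ref{propn:transc}). We do not know whether every small
spectral \icat{}, regardless of its size, is a full subcategory of
$\Sp^{B\Gamma}$.

Several earlier results are related to ours. Baumslag, Dyer, and Heller
\cite{BDH} refined the Kan--Thurston theorem by a systematic use of
acyclic groups, from which we take the idea of using Higman's group as
a building block. McDuff \cite{McDuff} realized all connected homotopy
types by discrete monoids, and realization by a single monoid is
studied in \cite{CC}. In algebra, it is classical that arbitrary
algebras occur as endomorphism rings of representations of small wild
diagrams \cite{Brenner}, and that finitely presented algebras are
Morita equivalent to universal localizations of finite-dimensional
ones \cite{NRS}. These embeddings do not in general preserve higher Ext
groups. Derived localizations do give embeddings of derived categories
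\cite{BCL}, and from the Yoneda lemma one easily obtains embeddings
into diagrams indexed by a \emph{category}. The difficulty is to pass
from a category to a group.

The closest antecedent of this step that we know is the relation
between functor homology and the stable homology of general linear
groups, as in the work of Dundas and McCarthy \cite{DM}, of Franjou,
Friedlander, Scorichenko, and Suslin \cite{FFSS}, and of Djament and
Vespa \cite{DjV}. There the group is built from the ring or category
under study. Our groups depend only on a cardinal, and our method is
different.

\subsection{Overview}
In \S\ref{sec:fromto} we reduce Theorems~\ref{thm:A} and \ref{thm:B}
to a statement about unenriched diagrams, and explain the construction
for a diagram consisting of one morphism. In \S\ref{sec:groups} we
study the groups $G_{I}$ and compute the homotopy fixed points of some
permutation objects. The main step is in \S\ref{sec:cubes}, where we
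embed cubical diagrams of infinite dimension into objects with a
$G_{I}$-action. In \S\ref{sec:fp} we show that this embedding survives
the passage to a finitely presented group, and in \S\ref{sec:appl} we
give the applications and limitations listed above.
Appendix~\ref{sec:subdiv} contains the subdivision argument that
reduces arbitrary diagrams to cubical ones.

\subsection{Notation and Terminology}
We use the language of \cite{HTT,HA}, and that of \cite{GH} for
enriched \icats{}.
\begin{itemize}
\item $\PresI$ is the \icat{} of presentable \icats{} and
  colimit-preserving functors. A \emph{localization} is a morphism in
  $\PresI$ whose right adjoint is fully faithful.
\item If $\cV$ is presentably symmetric monoidal, a $\cV$-module in
  $\PresI$ is enriched in $\cV$ \cite[\S 7]{GH}. Morphisms of modules
  and their right adjoints give $\cV$-functors \cite{Heine}. The
  presheaves on a small $\cV$-\icat{} $\cA$ form such a module
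  $\cP_{\cV}(\cA)$, and the Yoneda embedding is a fully faithful
  $\cV$-functor \cite{Hinich,Heine}.
\item A \emph{coefficient \icat{}} is a stable \icat{} $\cC$ such that
  either $\cC$ or $\cC^{\op}$ is presentable. It has all small limits
  and colimits and is tensored over $\Sp$; in the second case we use
  the cotensors of $\cC^{\op}$. We write $\map$ for mapping spectra.
\item For a group $G$ we put $\cC^{BG} := \Fun(BG,\cC)$ and write
  $\map_{G}$ for its mapping spectra. If $O$ is a $G$-set and
  $E \in \cC$, then $E[O] \in \cC^{BG}$ is the coproduct of copies of
  $E$ indexed by $O$. For a subgroup $K$ of $G$ we have
  \[ \map_{G}(E[G/K], W) \simeq \map(E, W^{hK}). \]
\item $\bP(I)$ is the partially ordered set of finite subsets of a set
  $I$, and $\sph$ is the sphere spectrum.
\end{itemize}

\section{From Morphisms to Group Actions}\label{sec:fromto}

In this section we state our main technical result, deduce
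Theorems~\ref{thm:A} and \ref{thm:B} from it, and describe the idea of
its proof.

\subsection{Spectral $\infty$-Categories and Diagrams}

We say that an \icat{} has \emph{size at most $\kappa$} if it is
equivalent to a simplicial set with at most $\kappa$ simplices. By
\cite[Proposition 5.4.1.2]{HTT} this means that it has at most $\kappa$
equivalence classes of objects, and that all homotopy sets of its
mapping spaces have cardinality at most $\kappa$.

\begin{defn}
  Let $\cK$ be a small \icat{}, $\cC$ a coefficient \icat{}, and $G$ a
  group. An \emph{encoding} is a fully faithful functor
  \[ \Theta \colon \Fun(\cK,\cC) \to \cC^{BG} \]
  whose composite with the forgetful functor to $\cC$ is equivalent to
  $X \mapsto \coprod_{\alpha} X(k_{\alpha})$, for some small family of
  objects $k_{\alpha}$ of $\cK$. We say that $G$ is
  \emph{$\kappa$-universal} if an encoding exists for every $\cC$ and
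  every $\cK$ of size at most $\kappa$.
\end{defn}

\begin{thm}\label{thm:main}\
  \begin{enumerate}[(i)]
  \item For every infinite set $I$ the group $G_{I}$ is
    $|I|$-universal.
  \item There is a finitely presented group $\Gamma$ that is
    $\aleph_{0}$-universal.
  \end{enumerate}
\end{thm}

We prove (i) in \S\ref{subsec:ff} and (ii) in \S\ref{subsec:rope}. We
allow general coefficients because this lets us dualize:

\begin{lemma}\label{lem:both}
  Suppose $G$ is $\kappa$-universal and $\cK$ has size at most
  $\kappa$. Then there exist both a fully faithful left adjoint and a
  fully faithful right adjoint $\Fun(\cK,\Sp) \to \Sp^{BG}$.
\end{lemma}
\begin{proof}
  Colimits in $\cC^{BG}$ are computed in $\cC$, so an encoding
  preserves colimits. For $\cC = \Sp$ it is therefore a left
  adjoint. Next take an encoding of $\Fun(\cK^{\op},\Sp^{\op})$ and pass
  to opposites. As $BG \simeq BG^{\op}$, this gives a fully faithful
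  functor $\Fun(\cK,\Sp) \to \Sp^{BG}$ that lifts
  $X \mapsto \prod_{\alpha}X(k_{\alpha})$. It is accessible and
  preserves limits, and so it is a right adjoint by
  \cite[Corollary 5.5.2.9]{HTT}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and \ref{thm:B}]
  Suppose $\cA$ has size at most $\kappa$. The representable presheaves
  are compact generators of the stable \icat{} $\cP_{\Sp}(\cA)$. The
  subcategory $\cK$ of compact objects is obtained from them by
  adjoining shifts, cofibres, and retracts in countably many
  steps. Each step adds at most $\kappa$ equivalence classes of
  objects, and by the long exact sequences the homotopy groups of the
  mapping spectra still have cardinality at most $\kappa$. Hence $\cK$
  has size at most $\kappa$.

  Now $\cP_{\Sp}(\cA) \simeq \Ind(\cK)$ is the full subcategory of
  $\Fun(\cK^{\op},\Sp)$ spanned by the exact functors. It is closed
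  under limits and colimits, so its inclusion has both adjoints. We
  compose this inclusion with the functors given by
  Theorem~\ref{thm:main} and Lemma~\ref{lem:both}. The last claim of
  Theorem~\ref{thm:A} follows from the Yoneda lemma, since a fully
  faithful exact functor induces equivalences on mapping spectra.
\end{proof}

\subsection{The Case of a Single Morphism}
This subsection is only meant as motivation. Suppose
$f \colon X_{0} \to X_{1}$ is a homomorphism of abelian groups, and $N$
is a group with augmentation ideal $\mathfrak{a} \subseteq \ZZ N$. Then
$N$ acts on
\[ W := X_{0} \oplus (\mathfrak{a} \otimes X_{1}) \]
by multiplication on $\mathfrak{a}$ and by the formula
\[ n \cdot x = x + (n-1) \otimes f(x) \qquad (x \in X_{0}). \]
This turns $f$ into a family of automorphisms. To recover $f$ we must
be able to single out the summand $X_{0}$. We therefore choose a group
$H$ of automorphisms of $N$ that acts freely on $N \setminus \{1\}$,
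and let $G = N \rtimes H$ act on $W$. As an $H$-module $W$ is then the
sum of the trivial module $X_{0}$ and an induced module.

Now suppose that both $N$ and $H$ are acyclic, and that both have no
cohomology, in any degree, with coefficients in induced modules. Then
the homotopy fixed points of $W$ are
\[ W^{hH} \simeq X_{0}, \qquad W^{hG} \simeq \mathrm{fib}(f), \]
and we recover $X_{1}$ and $f$ as the cofibre of $W^{hG} \to W^{hH}$.
As in Elmendorf's theorem \cite{Elmendorf}, a diagram appears as a
system of fixed points, but here they are \emph{homotopy} fixed
points. For a general diagram we will make this construction in
infinitely many commuting directions at once.

\section{Acyclic Groups and Free Objects}\label{sec:groups}

In this section we find groups with the two properties just described,
and use them to build the groups $G_{I}$. From now until the end of
\S\ref{sec:fp} we fix a coefficient \icat{} $\cC$.

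\subsection{Two Vanishing Results}

Recall that a group is \emph{acyclic} if it has the integral homology
of a point. Direct sums of acyclic groups are acyclic, by the K\"unneth
theorem and passage to filtered colimits.

\begin{lemma}\label{lem:acyclic}
  Suppose $K$ is an acyclic normal subgroup of a group $\Pi$. Then the
  inflation functor $\cC^{B(\Pi/K)} \to \cC^{B\Pi}$ is fully
  faithful. In particular, $W^{h(\Pi/K)} \simeq W^{h\Pi}$ for all
  $W \in \cC^{B(\Pi/K)}$.
\end{lemma}
\begin{proof}
  The right adjoint of inflation is $(-)^{hK}$. On underlying objects
  the unit is the diagonal $E \to E^{BK}$, which is an equivalence
  since $\Sigma^{\infty}_{+}BK \to \sph$ is one.
\end{proof}

\begin{defn}
  \emph{Higman's group} is
  \[ A := \langle a_{i} \ (i \in \ZZ/4) \mid
    a_{i}a_{i+1}a_{i}^{-1} = a_{i+1}^{2} \rangle. \]
\end{defn}

This group is infinite \cite{Higman51}, and its presentation complex is
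aspherical and acyclic \cite{DV}. Thus $A$ is acyclic and $BA$ is a
finite $2$-dimensional complex; in particular $A$ is torsion-free. We
use nothing else about $A$.

\begin{defn}
  An object of $\cC^{BG}$ is \emph{free} if it is equivalent to $E[G]$
  for some $E \in \cC$.
\end{defn}

Coproducts of free objects are free. Hence $E[O]$ is free if $G$ acts
freely on $O$, and free objects stay free on restriction to a subgroup.

\begin{propn}\label{propn:vanish}
  Let $M$ be the direct sum of a countably infinite family of copies of
  $A$. Then $W^{hM} \simeq 0$ for every free object $W$ of $\cC^{BM}$.
\end{propn}

For ordinary cohomology this is a familiar consequence of the K\"unneth
formula; compare the calculation for Thompson's group in \cite{BG}. We
need a form of the argument that makes no use of a t-structure on
$\cC$.

\begin{proof}
  Write $W = E[M]$ and $M = \bigcup_{m} A^{m}$, so that
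  $W^{hM} \simeq \lim_{m} W^{hA^{m}}$. Put
  $D_{m} := \sph[M]^{hA^{m}}$. The space $BA^{m}$ is a finite complex of
  dimension $2m$. It follows that $D_{m}$ is $(-2m)$-connective, and
  that the natural map $D_{m} \otimes E \to W^{hA^{m}}$ is an
  equivalence. It is therefore enough to show that $D_{m} \to D_{n}$ is
  null for $m > 2n+1$, since a tower of null maps has limit $0$.

  For a field $k$ we have
  $\mathrm{H}_{-j}(D_{m};k) \cong \mathrm{H}^{j}(A^{m};k[M])$. As $BA$
  is finite, this is a sum of copies of the part of degree $j$ of
  $\mathrm{H}^{*}(A;k[A])^{\otimes m}$. As $A$ is infinite,
  $\mathrm{H}^{0}(A;k[A]) = 0$. Hence $\mathrm{H}_{i}(D_{m};k) = 0$ for
  $i > -m$. This holds for all fields $k$, and so also for $k = \ZZ$.
  Being bounded below, $D_{m}$ is then built from finitely many Moore
  spectra, with cells of dimension at most $1-m$. Any map from $D_{m}$
  to a $(-2n)$-connective spectrum is thus null if $1-m < -2n$.
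\end{proof}

\subsection{The Groups $G_{I}$}

\begin{defn}
  Let $H := A^{(\NN)}$. For a set $I$, put
  \[ N_{I} := A^{(I \times H)}, \qquad G_{I} := N_{I} \rtimes H, \]
  where $H$ acts by left translation on the second factor of the
  indexing set. For $S \subseteq I$ we regard $N_{S}$ and $G_{S}$ as
  subgroups of $G_{I}$, so that $G_{\emptyset} = H$. The subgroup
  $N_{S}$ is normal, with quotient $G_{I \setminus S}$. We write
  $N_{i}$ for $N_{\{i\}}$ and $n_{i} \in N_{i}$ for the components of
  an element $n \in N_{I}$, and we put
  $\supp n := \{i \in I : n_{i} \neq 1\}$. Finally, we let
  \[ O_{S} := G_{I}/G_{S} \cong N_{I}/N_{S}. \]
  The projections make $S \mapsto O_{S}$ a functor from $\bP(I)$ to
  $G_{I}$-sets.
\end{defn}

The groups $H$ and $N_{S}$ are acyclic, and
Proposition~\ref{propn:vanish} applies to $H$ and to each $N_{i}$.

\begin{lemma}\label{lem:freeaction}
  The group $H$ acts freely on $N_{I} \setminus \{1\}$.
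\end{lemma}
\begin{proof}
  If $n \neq 1$, the elements $h \in H$ such that $n$ has a non-trivial
  coordinate in $I \times \{h\}$ form a non-empty finite set. The
  stabilizer of $n$ acts freely on this set, so it is finite. But $H$
  is torsion-free.
\end{proof}

\begin{lemma}\label{lem:negligible}
  Let $T \subseteq I$ and let $O$ be a $G_{T}$-set. Suppose that either
  \begin{enumerate}[(a)]
  \item $N_{i}$ acts freely on $O$ for some $i \in T$, or
  \item $N_{T}$ acts trivially and $H$ acts freely on $O$.
  \end{enumerate}
  Then $E[O]^{hG_{T}} \simeq 0$ for all $E \in \cC$.
\end{lemma}
\begin{proof}
  In case (a) we have
  $E[O]^{hG_{T}} \simeq (E[O]^{hN_{i}})^{h(G_{T}/N_{i})}$. In case (b)
  we have $E[O]^{hG_{T}} \simeq E[O]^{hH}$ by
  Lemma~\ref{lem:acyclic}. Both vanish by
  Proposition~\ref{propn:vanish}.
\end{proof}

\begin{propn}\label{propn:orbits}
  Let $T,U \in \bP(I)$ and $E \in \cC$.
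  \begin{enumerate}[(i)]
  \item If $T \not\subseteq U$, then $E[O_{U}]^{hG_{T}} \simeq 0$.
  \item If $T \subseteq U$, then the map $E \to E[O_{U}]^{hG_{T}}$
    determined by the base point of $O_{U}$ is an equivalence.
  \end{enumerate}
\end{propn}
\begin{proof}
  If $i \in T \setminus U$ then $N_{i}$ acts freely on $O_{U}$, which
  gives (i). If $T \subseteq U$ then $N_{T}$ acts trivially on
  $O_{U} \cong N_{I \setminus U}$, and by Lemma~\ref{lem:freeaction}
  the group $H$ acts freely away from the base point. By
  Lemma~\ref{lem:negligible} only the base point contributes, and its
  contribution is $E^{hG_{T}} \simeq E^{hH} \simeq E$ by
  Lemma~\ref{lem:acyclic}.
\end{proof}

\section{The Embedding of Cubical Diagrams}\label{sec:cubes}

We now fix a set $I$ and write $G := G_{I}$ and $N := N_{I}$. In
\S\ref{subsec:L} we construct a functor
$L \colon \Fun(\bP(I),\cC) \to \cC^{BG}$, and in \S\ref{subsec:ff} we
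prove that it is fully faithful. Homotopy fixed points for our groups
do not commute with infinite colimits, so it will not be enough to
check this on pairs of generators. The functor $L$ is designed so that
the infinite colimits in the proof only contribute free $H$-objects.

\subsection{The Functor $L$}\label{subsec:L}

\begin{defn}
  For $S \in \bP(I)$, let $J_{S} \in \Sp^{BG}$ be the total fibre of
  the cube $T \mapsto \sph[O_{T}]$ indexed by the subsets of $S$:
  \[ J_{S} := \mathrm{fib}\Bigl(\sph[O_{\emptyset}] \to
    \lim_{\emptyset \neq T \subseteq S} \sph[O_{T}]\Bigr). \]
  Restriction of limits makes this a functor
  $J \colon \bP(I)^{\op} \to \Sp^{BG}$. For a diagram
  $X \colon \bP(I) \to \cC$ we define $LX \in \cC^{BG}$ to be the coend
  \[ LX := \int^{S \in \bP(I)} J_{S} \otimes X(S). \]
\end{defn}

\begin{remark}\label{rmk:coend}
  The functor $L$ preserves colimits. If $j \colon \bP' \to \bP(I)$ is
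  a functor and $j_{!}$ denotes left Kan extension, then
  \[ L(j_{!}Y) \simeq \int^{T \in \bP'} J_{j(T)} \otimes Y(T). \]
  In particular, let $F_{S}$ be the left adjoint of evaluation at $S$,
  so that $(F_{S}E)(T)$ is $E$ if $S \subseteq T$ and $0$
  otherwise. Then $LF_{S}E \simeq J_{S} \otimes E$, naturally in $S$
  and $E$. Every diagram is a colimit of diagrams of the form
  $F_{S}E$.
\end{remark}

\begin{lemma}\label{lem:underlying}
  For $T \in \bP(I)$, let $N_{T}^{\circ}$ be the $H$-set of elements of
  $N$ with support equal to $T$. There is an equivalence
  \[ LX \simeq \coprod_{T \in \bP(I)} X(T)[N_{T}^{\circ}] \]
  in $\cC^{BH}$, natural in $X$. In particular, if
  $X(\emptyset) \simeq 0$ then $LX$ is free as an $H$-object.
\end{lemma}
\begin{proof}
  For $T \subseteq S$ we have
  $O_{T} \cong N_{I \setminus S} \times \prod_{i \in S \setminus T}
  N_{i}$. The underlying spectrum of $J_{S}$ is therefore
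  \[ \sph[N_{I \setminus S}] \otimes \bigotimes_{i \in S}
    \mathrm{fib}(\sph[N_{i}] \to \sph). \]
  This is a sum of copies of $\sph$. The map
  $\pi_{0}J_{S} \to \pi_{0}J_{\emptyset} = \ZZ N$ is injective, and its
  image has as a basis the elements
  \[ e_{n} := \prod_{i \in \supp n} (n_{i}-1) \qquad
    (\supp n \supseteq S). \]
  The action of $h \in H$ takes $e_{n}$ to $e_{h \cdot n}$.

  For each $T$ we choose a map $\sph[N_{T}^{\circ}] \to J_{T}$ in
  $\Sp^{BH}$ that sends $n$ to $e_{n}$ on $\pi_{0}$. For
  $T \neq \emptyset$ this exists because $N_{T}^{\circ}$ is a free
  $H$-set, and for $T = \emptyset$ we use the base point of
  $O_{\emptyset}$. By the Yoneda lemma these choices determine a map of
  functors $\bP(I)^{\op} \to \Sp^{BH}$
  \[ \coprod_{T} \sph[\Hom_{\bP(I)}(-,T)] \otimes
    \sph[N_{T}^{\circ}] \to J. \]
  Its value at $S$ is a map
  $\coprod_{T \supseteq S} \sph[N_{T}^{\circ}] \to J_{S}$ between sums
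  of copies of $\sph$ that is bijective on $\pi_{0}$, so it is an
  equivalence. Taking coends with $X$ gives the result.
\end{proof}

We also record a property of the objects $LX$ that will be needed in
\S\ref{sec:fp}.

\begin{defn}
  For a group $\Pi$, let $\cC^{B\Pi}_{\perp}$ be the full subcategory
  of $\cC^{B\Pi}$ spanned by the objects $W$ such that
  $\map_{\Pi}(W,W') \simeq 0$ for every free object $W'$.
\end{defn}

\begin{lemma}\label{lem:perp}
  The functor $L$ takes values in $\cC^{BG}_{\perp}$.
\end{lemma}
\begin{proof}
  The subcategory $\cC^{BG}_{\perp}$ is closed under colimits and
  finite limits, so it suffices to see that it contains the objects
  $E[O_{T}]$. This amounts to the vanishing of $E'[G]^{hG_{T}}$ for all
  $E'$. That is case (a) of Lemma~\ref{lem:negligible} if
  $T \neq \emptyset$, and case (b) if $T = \emptyset$.
\end{proof}

\subsection{Full Faithfulness}\label{subsec:ff}

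\begin{thm}\label{thm:ff}
  The functor $L \colon \Fun(\bP(I),\cC) \to \cC^{BG}$ is fully
  faithful.
\end{thm}

For the proof we fix $S \in \bP(I)$ and $E \in \cC$, and put
\[ \Phi(W) := \map_{G}(J_{S} \otimes E, W). \]
By the definition of $J_{S}$, this is the total cofibre of the finite
cube
\begin{equation}\label{eq:cube}
  T \mapsto \map(E, W^{hG_{T}}) \qquad (T \subseteq S),
\end{equation}
whose last vertex is $T = \emptyset$. We say that a diagram $X$ is
\emph{good} if the map
\[ \map(E,X(S)) \simeq \map(F_{S}E,X) \to \Phi(LX) \]
induced by $L$ is an equivalence. We first find two families of good
diagrams.

\begin{lemma}\label{lem:good1}
  If $U \subseteq S$ and $E' \in \cC$, then $F_{U}E'$ is good.
\end{lemma}
\begin{proof}
  Suppose first that $U = \emptyset$. The map
  $F_{S}E \to F_{\emptyset}E$ gives a commutative square
  \[
    \begin{tikzcd}
      \map(F_{\emptyset}E, F_{\emptyset}E') \arrow{r} \arrow{d} &
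      \map_{G}(E[O_{\emptyset}], E'[O_{\emptyset}]) \arrow{d} \\
      \map(F_{S}E, F_{\emptyset}E') \arrow{r} &
      \Phi(E'[O_{\emptyset}]).
    \end{tikzcd}
  \]
  The left map is the identity of $\map(E,E')$. The top map is induced
  by $E' \to E'[O_{\emptyset}]^{hH}$, which is an equivalence by
  Proposition~\ref{propn:orbits}(ii). The right map is an equivalence
  because, by Proposition~\ref{propn:orbits}(i), all vertices of
  \eqref{eq:cube} but the last vanish for $W = E'[O_{\emptyset}]$. Hence
  $F_{\emptyset}E'$ is good.

  Next we claim that $\Phi(E'[O_{U'}]) \simeq 0$ if
  $\emptyset \neq U' \subseteq S$. Choose $i \in U'$. A subset $T$ of
  $S \setminus \{i\}$ is contained in $U'$ if and only if
  $T \cup \{i\}$ is. By Proposition~\ref{propn:orbits}, all edges of
  \eqref{eq:cube} in the direction $i$ are therefore equivalences,
  which proves the claim.

  It follows that
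  $\Phi(J_{U} \otimes E') \to \Phi(J_{\emptyset} \otimes E')$ is an
  equivalence for all $U \subseteq S$. The map
  $F_{U}E' \to F_{\emptyset}E'$ is also an equivalence at $S$, and so
  $F_{U}E'$ is good.
\end{proof}

For $U \subseteq S$, let $j_{U} \colon \bP(I \setminus S) \to \bP(I)$
be the functor $T' \mapsto U \cup T'$. If $U' \subseteq S$ and
$T' \in \bP(I \setminus S)$, then $(j_{U,!}Y)(U' \cup T')$ is $Y(T')$ if
$U \subseteq U'$ and $0$ otherwise.

\begin{lemma}\label{lem:good2}
  Let $U \subseteq S$, and let $Y \colon \bP(I \setminus S) \to \cC$ be
  a diagram with $Y(\emptyset) \simeq 0$. Then $X := j_{U,!}Y$ is good.
\end{lemma}
\begin{proof}
  We have $X(S) \simeq Y(\emptyset) \simeq 0$, so it suffices to prove
  that $(LX)^{hG_{T}} \simeq 0$ for all $T \subseteq S$.

  Write $\bar{O}$ and $\bar{J}$ for our constructions applied to the
  set $S$, and $O'$, $J'$, and $L'$ for those applied to
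  $I \setminus S$. We let $G$ act on these through its quotients
  $G_{S}$ and $G_{I \setminus S}$, respectively. There is an isomorphism
  of $G$-sets
  \[ O_{U' \cup T'} \cong \bar{O}_{U'} \times O'_{T'}, \]
  natural in $U' \subseteq S$ and $T' \in \bP(I \setminus S)$. Taking
  total fibres, we get an equivalence
  $J_{U \cup T'} \simeq \bar{J}_{U} \otimes J'_{T'}$ that is natural in
  $T'$. By Remark~\ref{rmk:coend} it follows that
  \[ LX \simeq \bar{J}_{U} \otimes L'Y. \]
  Thus $LX$ is a finite limit of the objects
  $\sph[\bar{O}_{U'}] \otimes L'Y$ with $U' \subseteq U$, and it is
  enough to treat these.

  The subgroup $G_{S}$ acts on $L'Y$ through its quotient $H$. By
  Lemma~\ref{lem:underlying}, $L'Y$ is a free $H$-object, say
  $Z[H]$. We therefore have an equivalence
  \[ \sph[\bar{O}_{U'}] \otimes L'Y \simeq Z[\bar{O}_{U'} \times H] \]
  in $\cC^{BG_{S}}$, where $\bar{O}_{U'} = N_{S}/N_{U'}$ and the action
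  is diagonal. If there is an element $i \in T \setminus U'$, then
  $N_{i}$ acts freely on $\bar{O}_{U'} \times H$. If
  $T \subseteq U'$, then $N_{T}$ acts trivially and $H$ acts freely. In
  both cases the homotopy fixed points for $G_{T}$ vanish by
  Lemma~\ref{lem:negligible}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ff}]
  The functor $L$ preserves colimits, and the diagrams $F_{S}E$
  generate under colimits. It is therefore enough to show, for fixed
  $S$ and $E$, that every diagram is good. The good diagrams form a
  stable subcategory of $\Fun(\bP(I),\cC)$.

  Any $Y \colon \bP(I \setminus S) \to \cC$ receives a map from the
  constant diagram with value $Y(\emptyset)$, and the cofibre vanishes
  at $\emptyset$. The functor $j_{U,!}$ takes this constant diagram to
  $F_{U}Y(\emptyset)$. By Lemmas~\ref{lem:good1} and \ref{lem:good2},
  $j_{U,!}Y$ is thus good for all $Y$ and all $U \subseteq S$.

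  List the subsets of $S$ as $U_{1},\ldots,U_{r}$ in order of
  non-decreasing cardinality. Given a diagram $X_{0}$, define $X_{p}$
  inductively as the cofibre of the counit
  \[ j_{U_{p},!}\,j_{U_{p}}^{*}X_{p-1} \to X_{p-1}. \]
  This counit becomes an equivalence under $j_{U_{p}}^{*}$, and its
  source is annihilated by $j_{U_{q}}^{*}$ for $q < p$. Hence
  $j_{U_{q}}^{*}X_{p} \simeq 0$ for all $q \leq p$, and so
  $X_{r} \simeq 0$. Thus $X_{0}$ is a finite extension of good diagrams.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
  Let $\cK$ have size at most $|I|$. By Proposition~\ref{propn:subdiv}
  there is a fully faithful functor
  $\Fun(\cK,\cC) \to \Fun(\bP(I),\cC)$ whose value at each
  $S \in \bP(I)$ is either zero or an evaluation functor. Its composite
  with $L$ is an encoding, by Theorem~\ref{thm:ff} and
  Lemma~\ref{lem:underlying}.
\end{proof}

\section{A Finitely Presented Universal Group}\label{sec:fp}

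The group $G_{\NN}$ is recursively presented, so it embeds in a
finitely presented group by Higman's theorem. Induction along an
arbitrary embedding need not be fully faithful on the image of $L$. In
this section we show that it is so for a class of HNN extensions, and
that this class includes the one Higman used in his proof.

\subsection{Induction along HNN Extensions}

\begin{defn}
  An \emph{admissible extension} of a group $G$ is an HNN extension
  $G'$ of a product $K \times G$, where $K$ is acyclic and both
  associated subgroups intersect $1 \times G$ trivially.
\end{defn}

\begin{propn}\label{propn:hnn}
  Suppose $G'$ is an admissible extension of $G$, with base
  $\Pi = K \times G$. Then inflation from $G$ to $\Pi$, followed by
  induction from $\Pi$ to $G'$, restricts to a fully faithful functor
  $\cC^{BG}_{\perp} \to \cC^{BG'}_{\perp}$.
\end{propn}
\begin{proof}
  We first check that $G \cap g\Pi g^{-1} = 1$ for
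  $g \in G' \setminus \Pi$. An element of this intersection fixes two
  distinct vertices of the Bass--Serre tree, one of which is the base
  vertex. It therefore fixes an edge at the base vertex. The
  stabilizers of these edges are the $\Pi$-conjugates of the two
  associated subgroups, and they meet $G$ trivially since $G$ is normal
  in $\Pi$.

  Let $W_{0}$ and $W$ be inflations to $\Pi$ of objects of
  $\cC^{BG}_{\perp}$. If $Z \in \cC^{B\Pi}$ is free as a $G$-object,
  then
  \begin{equation}\label{eq:perp}
    \map_{\Pi}(W_{0},Z) \simeq \map_{G}(W_{0},Z)^{hK} \simeq 0.
  \end{equation}
  By the double coset formula and the first paragraph, the cofibre of
  the unit $W \to \ind_{\Pi}^{G'}W$ in $\cC^{B\Pi}$ is free as a
  $G$-object. Hence \eqref{eq:perp} shows that
  \[ \map_{\Pi}(W_{0},W) \to \map_{\Pi}(W_{0},\ind_{\Pi}^{G'}W) \simeq
    \map_{G'}(\ind_{\Pi}^{G'}W_{0},\ind_{\Pi}^{G'}W) \]
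  is an equivalence. Inflation is fully faithful by
  Lemma~\ref{lem:acyclic}, so our functor is fully faithful. Finally,
  \eqref{eq:perp} with $Z = E[G']$ shows that $\ind_{\Pi}^{G'}W_{0}$
  lies in $\cC^{BG'}_{\perp}$.
\end{proof}

\subsection{The Group $\Gamma$}\label{subsec:rope}

We use two theorems from combinatorial group theory. Every finitely
generated, recursively presented group embeds in a finitely presented
group \cite{Higman61}. Moreover, there is a finitely presented acyclic
group in which every finitely presented group embeds \cite{BDM} (see
also \cite{Bridson}). We fix such a group $K$.

\begin{propn}\label{propn:rope}
  Let $G$ be a group with a recursively enumerable presentation on
  generators $g_{1},g_{2},\ldots$. Then $G$ has an admissible extension
  $G'$ that in turn has a finitely presented admissible extension.
\end{propn}

The second half of the proof is Higman's ``rope trick''
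\cite{Higman61}, \cite[\S IV.7]{LS}.

\begin{proof}
  Choose $a,b \in K$ generating a free group of rank two. The elements
  $z_{i} := b^{-i}ab^{i}$ freely generate a subgroup of $K$, and the
  elements $z_{i}g_{i}$ freely generate a subgroup of $K \times G$. Both
  subgroups project injectively to $K$. Thus
  \[ G' := \langle K \times G,\, t \mid tz_{i}t^{-1} = z_{i}g_{i}
    \ (i \geq 1) \rangle \]
  is an admissible extension. Substituting
  $g_{i} = z_{i}^{-1}tz_{i}t^{-1}$ gives a recursive presentation of
  $G'$ whose generators are $t$ and the finitely many generators of
  $K$.

  Now write $G' = F/R$, with $F$ free on $x_{1},\ldots,x_{r}$, and let
  $y_{j}$ be the image of $x_{j}$ in $G'$. Let $\bar{F}$ be a second
  copy of $F$, with basis $\bar{x}_{j}$. The amalgam
  $D := F *_{R} \bar{F}$ is finitely generated and recursively
  presented, so we may regard it as a subgroup of $K$. There is a
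  homomorphism $\phi \colon D \to G'$ with $\phi(x_{j}) = y_{j}$ and
  $\phi(\bar{x}_{j}) = 1$. Both $D \times 1$ and the graph of $\phi$
  meet $1 \times G'$ trivially, so
  \[ G'' := \langle K \times G',\, s \mid sx_{j}s^{-1} = x_{j}y_{j},\
    s\bar{x}_{j}s^{-1} = \bar{x}_{j} \ (1 \leq j \leq r) \rangle \]
  is an admissible extension of $G'$.

  The relations of $G''$ are those displayed, the finitely many
  relations of $K$, the relations that make the $y_{j}$ commute with
  the generators of $K$, and the relations $w(y) = 1$ for $w \in R$. The
  last family follows from the others. Indeed, $w(x) = w(\bar{x})$
  holds in $K$, and conjugating by $s$ gives
  $w(x)w(y) = w(\bar{x})$. Hence $G''$ is finitely presented.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
  The group $G_{\NN}$ is a wreath product of two recursively presented
  groups, so it is recursively presented. Let $\Gamma$ be the finitely
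  presented group obtained from it by
  Proposition~\ref{propn:rope}. The encodings constructed in part (i)
  take values in $\cC^{BG_{\NN}}_{\perp}$ by Lemma~\ref{lem:perp}. We
  compose them with two of the functors of
  Proposition~\ref{propn:hnn}. On underlying objects these functors
  have the form $E \mapsto \coprod_{G'/\Pi}E$, so the composite is
  again an encoding.
\end{proof}

\section{Some Applications}\label{sec:appl}

In \S\ref{subsec:pres} we apply our results to presentable stable
\icats{}. We then consider other enrichments in \S\ref{subsec:bases}
and abelian categories in \S\ref{subsec:abelian}. Finally, in
\S\ref{subsec:dim} we show that a universal space must have infinite
dimension.

\subsection{Presentable Stable $\infty$-Categories}\label{subsec:pres}

\begin{cor}\label{cor:pres}
  Let $\cD$ be a stable \icat{}.
  \begin{enumerate}[(i)]
  \item $\cD$ is presentable if and only if it is an accessible
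    localization of $\Sp^{BG}$ for some discrete group $G$.
  \item Suppose $\cD$ is presentable. Then it is a dualizable
    $\Sp$-module if and only if it is a retract in $\PresI$ of
    $\Sp^{BG}$ for some discrete group $G$.
  \end{enumerate}
\end{cor}
\begin{proof}
  A presentable stable \icat{} is a localization of $\Fun(\cK,\Sp)$ for
  some small $\cK$ \cite[Proposition 1.4.4.9]{HA}. By
  Theorem~\ref{thm:main} and Lemma~\ref{lem:both} there is a
  localization $p \colon \Sp^{BG} \to \Fun(\cK,\Sp)$. This proves (i),
  since the converse is clear.

  The dualizable $\Sp$-modules are the retracts of compactly generated
  ones \cite[Proposition D.7.3.1]{SAG}, and $\Sp^{BG}$ is compactly
  generated. We saw in the proof of Theorems~\ref{thm:A} and
  \ref{thm:B} that a compactly generated stable \icat{} includes into
  some $\Fun(\cK,\Sp)$ with both adjoints, so it is a retract of
  this. It remains to find a section of $p$ in $\PresI$. The \icat{}
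  $\Fun(\cK,\Sp)$ is freely generated, as a presentable stable \icat{},
  by the stable Yoneda functor $y$ on $\cK^{\op}$. If $i$ is the right
  adjoint of $p$, there is thus a colimit-preserving functor $s$ with
  $sy \simeq iy$. Then $psy \simeq y$, and so $ps$ is equivalent to the
  identity.
\end{proof}

\begin{ex}\label{ex:countable}
  By \cite{SS}, or directly by its proof, Theorem~\ref{thm:A} applies
  to every presentable stable \icat{} with a countable set of compact
  generators whose mapping spectra have countable homotopy groups. This
  includes:
  \begin{enumerate}[(i)]
  \item modules over a ring spectrum $R$ with countable homotopy
    groups, where the image $W$ of the free module satisfies
    $\End_{\Gamma}(W) \simeq R$;
  \item genuine equivariant spectra for a compact Lie group, with the
    orbits as generators;
  \item quasi-coherent complexes on a scheme of finite type over a
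    countable field, which have a perfect generator \cite{BVdB};
  \item motivic spectra over a countable field \cite{NS}.
  \end{enumerate}
\end{ex}

\subsection{Other Enriching $\infty$-Categories}\label{subsec:bases}

A dg-category over a field $k$ has an underlying spectral \icat{}, to
which our theorems apply. We now ask when the embedding can be made
$k$-linear.

\begin{thm}\label{thm:bases}
  Let $\cV$ be a stable presentably symmetric monoidal \icat{} whose
  multiplication $\cV \otimes \cV \to \cV$ is a localization. Then for
  every small $\cV$-\icat{} $\cA$ there are a discrete group $G$ and a
  $\cV$-linear localization $\cV^{BG} \to \cP_{\cV}(\cA)$. In
  particular there is a fully faithful $\cV$-functor
  $\cA \to \cV^{BG}$. If $\cP_{\cV}(\cA)$ is as in
  Example~\ref{ex:countable}, we can take $G = \Gamma$.
\end{thm}
\begin{proof}
  Localizations are preserved by tensoring with a presentable \icat{}
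  and by colimits in $\Fun(\Delta^{1},\PresI)$. Indeed, on right
  adjoints these operations are given by composition in \icats{} of
  functors \cite[Proposition 4.8.1.17]{HA} and by limits
  \cite[Theorem 5.5.3.18]{HTT}, and both preserve fully faithful
  functors. Localizations are therefore preserved by relative tensor
  products.

  Put $\cD := \cP_{\cV}(\cA)$ and choose a localization
  $\Sp^{BG} \to \cD$. Consider the composite
  \[ \cV^{BG} \simeq \Sp^{BG} \otimes \cV \to \cD \otimes \cV \to
    (\cD \otimes \cV) \otimes_{\cV \otimes \cV} \cV \simeq \cD, \]
  in which the second map is the action. It is $\cV$-linear, and both
  maps are localizations. Its right adjoint is a $\cV$-functor, which
  is fully faithful since the counit is an equivalence. We compose this
  with the Yoneda embedding.
\end{proof}

\begin{ex}\label{ex:dg}
  Let $k$ be an algebraic extension of $\QQ$. Then
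  $k \otimes_{\sph} k \simeq k \otimes_{\QQ} k$, and $k$ is obtained
  from this ring by inverting a set of idempotents. Hence
  Theorem~\ref{thm:bases} applies to $\cV = \Mod_{k}$. In particular,
  the derived \icat{} of any countable dg-category over $k$ is a
  $k$-linear localization of that of $k\Gamma$.
\end{ex}

In characteristic zero there are no other fields for which this holds:

\begin{propn}\label{propn:transc}
  Let $k$ be a field of characteristic zero and suppose $t \in k$ is
  transcendental over $\QQ$. Then for no space $B$ is there an object
  $W \in \Fun(B,\Mod_{k})$ whose endomorphism $k$-algebra is equivalent
  to
  \[ R := k\langle x,y \rangle/(yx - txy). \]
\end{propn}
\begin{proof}
  Suppose $W$ exists. Choose a derivation $\partial$ of $k$ with
  $\partial t = 1$, and let $\phi = 1 + \epsilon\partial$ be the
  corresponding automorphism of the dual numbers $k[\epsilon]$. The
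  local systems of $k[\epsilon]$-modules
  $W_{0} := k[\epsilon] \otimes_{k} W$ and $W_{1} := \phi^{*}W_{0}$
  both reduce to $W$ modulo $\epsilon$. In particular there is a
  $k$-linear cofibre sequence $W \to W_{1} \to W$, which splits since
  $\pi_{-1}\End_{k}(W) = 0$. A splitting gives a $k[\epsilon]$-linear
  equivalence $W_{0} \simeq W_{1}$ that lifts the identity of $W$.

  Combining this with $\phi^{*}$, we get a ring automorphism of
  $\pi_{0}\End_{k[\epsilon]}(W_{0}) = R[\epsilon]$ that is the identity
  modulo $\epsilon$ and restricts to $\phi^{-1}$ on $k[\epsilon]$. So
  $\partial$ extends to a derivation $D$ of $R$. Applying $D$ to the
  defining relation gives
  \[ D(y)x + yD(x) - tD(x)y - txD(y) = xy. \]
  Let $\alpha$ be the coefficient of $x$ in $D(x)$ and $\beta$ that of
  $y$ in $D(y)$. The part of bidegree $(1,1)$ of the left-hand side is
  $(\alpha+\beta)(yx - txy) = 0$, which is a contradiction.
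\end{proof}

\subsection{Abelian Categories}\label{subsec:abelian}

Encodings are t-exact for the pointwise t-structures when $\cC = \Sp$.
This gives a form of the Freyd--Mitchell theorem in which the ring does
not depend on the category.

\begin{cor}\label{cor:abelian}
  Let $\mathbf{A}$ be either a countable abelian category or the
  category of all modules over a countable preadditive category.
  \begin{enumerate}[(i)]
  \item There is an exact and fully faithful functor from $\mathbf{A}$
    to $\ZZ\Gamma$-modules.
  \item If $\mathbf{A}$ is $\QQ$-linear, this functor takes values in
    $\QQ\Gamma$-modules and induces isomorphisms from
    $\Ext^{n}_{\mathbf{A}}$ to $\Ext^{n}_{\QQ\Gamma}$ for all
    $n \geq 0$.
  \end{enumerate}
\end{cor}

The following lemma reduces the first case to the second.

\begin{lemma}\label{lem:mitchell}
  If $\mathbf{A}$ is a countable abelian category, there is an exact
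  functor from $\mathbf{A}^{\op}$ to the modules over a countable
  preadditive category $\mathbf{J}$ that induces isomorphisms on
  $\Ext^{n}$ for all $n \geq 0$.
\end{lemma}
\begin{proof}
  The Ext groups of $\mathbf{A}$ are countable, and agree with those
  computed in the Grothendieck category $\Ind(\mathbf{A})$
  \cite[Theorem 15.3.1]{KS}. Choose an injective resolution
  $a \to I_{a}^{\bullet}$ in $\Ind(\mathbf{A})$ for each
  $a \in \mathbf{A}$. There is a countable preadditive subcategory
  $\mathbf{B}$ of $\Ind(\mathbf{A})$, containing $\mathbf{A}$ and these
  resolutions, such that:
  \begin{enumerate}[(1)]
  \item each functor $\mathbf{B}(-,I_{c}^{n})$ takes the short exact
    sequences of $\mathbf{A}$ and the augmented resolutions to exact
    sequences;
  \item each inclusion
    $\mathbf{B}(a,I_{b}^{\bullet}) \to \Hom(a,I_{b}^{\bullet})$ is a
    quasi-isomorphism.
  \end{enumerate}
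  To obtain $\mathbf{B}$, start with representing cocycles for all Ext
  classes. Then repeat countably often the step of adjoining the
  preimages required by (1) and (2), and closing under composition and
  subtraction.

  Let $\mathbf{J}$ be the full subcategory of $\mathbf{B}$ on the
  objects $I_{c}^{n}$, and put
  $X_{a} := \mathbf{B}(a,-)|_{\mathbf{J}}$. By (1), the functor
  $a \mapsto X_{a}$ is exact and $\mathbf{J}(I_{b}^{\bullet},-)$ is a
  projective resolution of $X_{b}$. By (2) we get isomorphisms
  \[ \Ext^{n}(X_{b},X_{a}) \cong
    \mathrm{H}^{n}\mathbf{B}(a,I_{b}^{\bullet}) \cong
    \Ext^{n}_{\mathbf{A}}(a,b) \]
  of $\delta$-functors in $a$. For $n = 0$ this is inverse to the map
  induced by $X$. The same then holds for all $n$, since
  $\Ext^{*}_{\mathbf{A}}(-,b)$ is a universal $\delta$-functor.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:abelian}]
  Let $\mathbf{J}$ be a countable preadditive category and let $\cK$ be
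  its additive envelope. The derived \icat{} of $\mathbf{J}$-modules
  is the full subcategory of $\Fun(\cK,\Sp)$ spanned by the functors
  that preserve finite products, with the pointwise t-structure
  (cf.\ \cite[\S 1.3.3]{HA}). An encoding therefore gives a t-exact and
  fully faithful functor from this derived \icat{} to
  $\Sp^{B\Gamma}$. The heart of the target is the category of
  $\ZZ\Gamma$-modules, and its rational objects form the derived
  \icat{} of $\QQ\Gamma$. This proves both claims for
  $\mathbf{J}$-modules. For a countable abelian category we first apply
  Lemma~\ref{lem:mitchell} to its opposite. In the $\QQ$-linear case
  the objects in the image are rational because all our functors are
  additive.
\end{proof}

\subsection{The Dimension of a Universal Space}\label{subsec:dim}

The field $\QQ(t_{1},\ldots,t_{n})$ is a localization of the rational
group algebra of $\ZZ^{n}$, so it is the endomorphism ring of a local
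system on the $n$-torus. We end by showing that this dimension is
optimal. The proof uses the ghost lemma \cite{Christensen}, as in the
lower bounds for dimensions of triangulated categories in
\cite{Rouquier}.

\begin{propn}\label{propn:dim}
  Let $B$ be a CW complex of dimension $d$, and suppose
  $W \in \Fun(B,\Sp)$ has endomorphism ring spectrum
  $k = \QQ(t_{1},\ldots,t_{n})$. Then $n \leq d$. In particular,
  Theorem~\ref{thm:A} fails if $B\Gamma$ is replaced by a
  finite-dimensional CW complex.
\end{propn}
\begin{proof}
  The action of its endomorphisms makes $W$ a local system of
  $k$-modules. For every $k$-bimodule $M$ we have
  \[ \map_{k}(M \otimes_{k} W, W) \simeq
    \map_{k \otimes k}(M, \End(W)) \simeq \map_{k \otimes k}(M,k). \]
  Taking $M = k$, we see that the action of Hochschild cohomology gives
  a ring isomorphism
  $\mathrm{HH}^{*}(k/\QQ) \cong \pi_{-*}\End_{k}(W)$. By the
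  Hochschild--Kostant--Rosenberg theorem the source is the exterior
  algebra on the derivations $\partial_{i} = \partial/\partial t_{i}$.
  Hence the composite
  $\partial_{1}\cdots\partial_{n} \colon W \to \Sigma^{n}W$ is not
  null.

  Each stalk $W_{b}$ is a sum of shifts of $k$, and the bimodule map
  $\partial_{i} \colon k \to \Sigma k$ is null as a map of left
  modules. Thus $\partial_{i}$ is null on every stalk. By adjunction it
  annihilates all maps out of local systems that are left Kan extended
  from a point of $B$. The skeleta of $B$ give a filtration of
  $W \simeq \mathrm{colim}_{b \in B}\, b_{!}W_{b}$ with $d+1$ layers,
  each a sum of such local systems. By induction on the layers, any
  composite of $d+1$ of the maps $\partial_{i}$ is null. Therefore
  $n \leq d$.
\end{proof}

\appendix

\section{Technicalities on Subdivision}\label{sec:subdiv}

It is well known that every \icat{} is a localization of a partially
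ordered set; see \cite{BK} and \cite[\S 6.3.7]{Kerodon}. In this
appendix we prove the variant used in \S\ref{subsec:ff}, where we need
control of both the size and the shape of the partially ordered set.

\subsection{Reduction to Cubical Diagrams}

\begin{propn}\label{propn:subdiv}
  Let $I$ be an infinite set, $\cK$ an \icat{} of size at most $|I|$,
  and $\cC$ a coefficient \icat{}. There is a fully faithful functor
  \[ \Fun(\cK,\cC) \to \Fun(\bP(I),\cC) \]
  whose composite with evaluation at any $S \in \bP(I)$ is either zero
  or evaluation at an object of $\cK$.
\end{propn}

\begin{defn}
  For a simplicial set $K$, let $\bQ(K)$ be the set of pairs
  $(M,\sigma)$, where $M \subseteq \NN$ is finite and non-empty and
  $\sigma \colon \Delta^{M} \to K$ is a simplex. We put
  $(M,\sigma) \leq (M',\sigma')$ if $M \subseteq M'$ and $\sigma$ is
  the restriction of $\sigma'$, and we identify $\bQ(K)$ with its
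  nerve. Its set of $n$-simplices is
  \[ \coprod_{M_{0} \subseteq \cdots \subseteq M_{n}}
    \Hom(\Delta^{M_{n}},K), \]
  so $\bQ$ preserves colimits and monomorphisms of simplicial
  sets. Restriction along the maps $[n] \to M_{n}$,
  $i \mapsto \max M_{i}$, defines a natural map
  $\lambda \colon \bQ(K) \to K$.
\end{defn}

\begin{lemma}\label{lem:subdiv}
  For every simplicial set $K$, the functor
  $\lambda^{*} \colon \Fun(K,\cC) \to \Fun(\bQ(K),\cC)$ is fully
  faithful.
\end{lemma}
\begin{proof}
  Both sides take coproducts, pushouts along monomorphisms, and
  sequential unions to limits of \icats{}, and limits of fully faithful
  functors are fully faithful. By induction over skeleta we may
  therefore assume that $K = \Delta^{n}$.

  The counit $\lambda_{!}\lambda^{*}X \to X$ is an equivalence at
  $b \in [n]$ if $\lambda^{-1}[0,b] \to [0,b]$ is cofinal. By
  \cite[Theorem 4.1.3.1]{HTT} it is thus enough to show that
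  $\lambda^{-1}[a,b]$ is weakly contractible for $a \leq b$. Its
  elements are the pairs $(M,\sigma)$ where $\sigma \colon M \to [n]$ is
  monotone with largest value in $[a,b]$. Given a finite subposet,
  choose $m \in \NN$ larger than every element of the sets $M$ that
  occur in it. Let $q^{+}$ denote the extension of $q$ that sends $m$ to
  $b$. The inequalities
  \[ q \leq q^{+} \geq (\{m\},\, m \mapsto b) \]
  show that the inclusion of this subposet into $\lambda^{-1}[a,b]$ is
  null-homotopic. As $\lambda^{-1}[a,b]$ is non-empty, it is weakly
  contractible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:subdiv}]
  We may assume that $\cK$ has at most $|I|$ simplices, and choose an
  injection $\NN \times \bQ(\cK) \hookrightarrow I$. An element of
  $\mathbf{R} := \bQ(\bQ(\cK))$ is a monotone map from a non-empty
  finite subset of $\NN$ to the partially ordered set $\bQ(\cK)$.
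  Passing to graphs identifies $\mathbf{R}$ with a full subposet of
  $\bP(I) \setminus \{\emptyset\}$ that is closed under taking
  non-empty subsets.

  By Lemma~\ref{lem:subdiv}, applied twice, the restriction functor
  $\Fun(\cK,\cC) \to \Fun(\mathbf{R},\cC)$ is fully faithful. We follow
  it by left Kan extension along
  $\mathbf{R} \subseteq \mathbf{R} \cup \{\emptyset\}$ and then by right
  Kan extension along
  $\mathbf{R} \cup \{\emptyset\} \subseteq \bP(I)$. Both are fully
  faithful. Both extend diagrams by zero, since the comma categories at
  the new objects are empty.
\end{proof}

\end{document}
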